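\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref, enumerate}
\usepackage[margin=1in, includeheadfoot]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\def\Z{{\mathbb Z}}
\def\Zl{{\mathbb Z}_{(\ell)}}

\begin{document}

\title[Incongruences by the pigeonhole principle]{Incongruences for modular forms\\ by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

S. Garthwaite and M. Jameson showed that if one coefficient of a weakly holomorphic modular form is nonzero modulo a prime $\ell$, then congruences modulo $\ell$ are impossible on a whole square class of arithmetic progressions. Their proof, like later ones, depends on the $q$-expansion principle of P. Deligne and M. Rapoport. We give an elementary proof of the full theorem. It applies two Hecke operators, chosen by the pigeonhole principle, to a cusp form and compares one coefficient of the results.

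\section{Introduction and statement of results}\label{intro}

The partition function $p(n)$ is defined by $\sum_{n\geq 0}p(n)q^n=\prod_{n\geq 1}(1-q^n)^{-1}$. S. Ramanujan discovered that $p(5n+4)$, $p(7n+5)$, and $p(11n+6)$ are always divisible by $5$, $7$, and $11$, respectively, and it is natural to ask which other arithmetic progressions can carry a congruence. I. Kiming and J. Olsson \cite{KO} showed that a congruence $p(\ell n+t)\equiv 0\pmod{\ell}$, with $\ell\geq 5$ prime, forces $\ell\mid 24t-1$. For general progressions $mn+t$, C.-S. Radu \cite{Radu12, Radu13} found that congruences come in families, obtained by multiplying $24t-1$ by squares prime to $6m$. His method was carried over to other modular forms by S. Ahlgren and B. Kim \cite{AK}, N. Andersen \cite{Andersen}, and S. L\"obrich \cite{Loebrich}. It led S. Garthwaite and M. Jameson \cite{GJ} to the general theorem which is the subject of this note.

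Let $\eta(\tau):=q^{1/24}\prod_{n\geq 1}(1-q^n)$, where $q:=e^{2\pi i\tau}$. Given $B\in\Z$, $k\in\frac12\Z$, $N\in\Z^+$, and a Dirichlet character $\chi$ modulo $N$, put
\[\mathcal{S}(B,k,N,\chi):=\{\eta^B F : F\in M_k^!(\Gamma_0(N),\chi)\},\]
where $M_k^!$ denotes weakly holomorphic modular forms (and $4\mid N$ if $k\notin\Z$). We write $\Zl$ for the ring of $\ell$-integral rational numbers. Sums without limits run over all integers $n$, and coefficients which do not occur in a Fourier expansion are zero.

\begin{theorem}\label{mainthm}
Suppose that $\ell$ is prime and that $f(\tau)=q^{B/24}\sum a(n)q^n\in\mathcal{S}(B,k,N,\chi)$ has coefficients in $\Zl$. Let $m\in\Z^+$, and let $t_0$, $t$, and $d$ be integers with $\gcd(d,6m)=1$ and
\begin{equation}\label{tcond}
t\equiv t_0d^2+B\frac{d^2-1}{24}\pmod{m}.
\end{equation}
If $\ell\nmid a(t_0)$, then
\[\sum a(mn+t)q^n\not\equiv 0\pmod{\ell}.\]
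\end{theorem}

This is \cite[Theorem 1]{GJ} without two of its hypotheses, namely that $\gcd(d,N)=1$ and that $a(n)=0$ for all $n<t_0$ with $n\equiv t_0\pmod{m}$. That these can be dropped is already clear from the work of M. Raum cited below; our contribution is the proof.

\begin{example}
Take $f=1/\eta=q^{-1/24}\sum p(n)q^n$ and $m=\ell=7$. The value $p(0)=1$ excludes a congruence $p(7n+t)\equiv 0\pmod{7}$ for $t=0,2,6$, and the value $p(1)=1$ excludes one for $t=1,3,4$. Only Ramanujan's progression $7n+5$ is left.
\end{example}

The proof in \cite{GJ} has two ingredients. The first is a transformation law of Ahlgren and Kim for the part of $f$ supported on a progression, which requires a computation with the multiplier system of $\eta$. The second is the $q$-expansion principle of P. Deligne and M. Rapoport \cite[VII, Corollaire 3.12]{DR}, by which the action of $\Gamma_0(L)$ preserves the integrality of forms on $\Gamma_1(L)$. This comes from the theory of integral models of modular curves, and it is needed even when $\ell\mid L$.

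Raum \cite{RaumI, RaumII} proved square-class theorems of this kind in the language of representation theory, and later streamlined the multiplier computation \cite[Theorem 1.5 and Corollary 1.6]{Raum24}. A compact version of the argument of \cite{GJ} appears in recent work of L. Rolen \cite[proof of Lemma 2.1]{Rolen}. These proofs all use the theorem of Deligne and Rapoport. In the special case where $m=\ell\geq 5$ and $\ell\nmid N$, one can instead use the theta operator on modular forms modulo $\ell$, following Kiming and Olsson; see W. Wang \cite[Lemma 2.5]{Wang}.

Our proof uses neither ingredient. We pass from $f$ to a cusp form $g=\sum b(n)q^n$ of integer weight $w$, and use the pigeonhole principle to find two primes $P\equiv Q\equiv d\pmod{24m}$ whose Hecke operators agree on $g$ modulo $\ell$. One coefficient of this congruence reads
\[\pm P^{w-1}b(s)\equiv b(PQs)-b(P^2s)\pmod{\ell},\]
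and the theorem follows because both indices on the right are congruent to $d^2s$. In particular, we never need to know that the part of $f$ on a progression is modular. Nor do we need an integral basis, Sturm's bound, or Galois representations.

Several ideas here have precedents. Clearing poles with a power of $\eta$ which respects a progression is a standard device; see K. Ono \cite{Ono96} or \cite[Section 4.3]{GJ}. J.-P. Serre \cite{Serre} used Galois representations and the Chebotarev density theorem to control Hecke operators modulo $\ell$ at infinitely many primes. Ono and C. Skinner \cite{OS} used those tools, after a passage to integer weight, to prove nonvanishing modulo $\ell$ in half-integer weight. Our pigeonhole step is a weak substitute for such arguments. Finally, the way in which we isolate $b(s)$ is modeled on the classical identity $P^{w-1}\langle P\rangle=T(P)^2-T(P^2)$ for the diamond operators.

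Section \ref{prelim} collects the textbook facts that we use, and Section \ref{proof} contains the proof of Theorem \ref{mainthm}. In Section \ref{conc} we note that the proof works modulo prime powers, and that even its appeal to Dirichlet's theorem can be avoided.

\section{Preliminaries}\label{prelim}

We write $S_k(\Gamma_0(N),\chi)$ for the cusp forms in $M_k^!(\Gamma_0(N),\chi)$. By a \emph{form of level $N$} we mean an element of $M_k^!(\Gamma_0(N),\chi)$ for some $k\in\frac12\Z$ and some character $\chi$; it is also a form of every level divisible by $N$. The following facts are standard. See \cite[Chapters 1--3]{Ono04}, and also \cite[Section 1]{Shimura} for half-integer weight.

\begin{enumerate}[(i)]
\item The function $\eta(24\tau)$ is a cusp form of weight $1/2$ and level $576$, with no zeros in the upper half plane.
\item A product of forms of level $N$ is a form of level $N$, and the weights add. The reciprocal of a form of level $N$ with no zeros in the upper half plane is also a form of level $N$. For $r\in\Z^+$, the substitution $\tau\mapsto r\tau$ takes forms of level $N$ to forms of level $rN$ and the same weight, and it takes cusp forms to cusp forms.
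\item For $w\in\Z^+$, the space $S_w(\Gamma_0(L),\psi)$ is finite-dimensional. For each prime $P\nmid L$ it is preserved by the Hecke operator
\begin{equation}\label{hecke}
\Big(\sum b(n)q^n\Big)\Big|\,T(P):=\sum\big(b(Pn)+\psi(P)P^{w-1}b(n/P)\big)q^n,
\end{equation}
where $b(n/P)=0$ if $P\nmid n$.
\end{enumerate}

\begin{lemma}\label{finite}
Let $w\in\Z^+$, and let $g\in S_w(\Gamma_0(L),\psi)$ be nonzero with coefficients in $\Zl$. Then the forms $g|T(P)$, for primes $P\nmid L$, have coefficients in $\Zl$ and have only finitely many different reductions modulo $\ell$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $\Zl$-module of forms in $S_w(\Gamma_0(L),\psi)$ with coefficients in $\Zl$. Since $g$ has real coefficients, it equals $\overline{g(-\overline{\tau})}$, which has character $\overline{\psi}$. Hence $\psi(P)=\pm1$, and \eqref{hecke} shows that $g|T(P)\in\Lambda$.

As $S_w(\Gamma_0(L),\psi)$ is finite-dimensional, there is an $X$ such that its elements are determined by their first $X$ coefficients. Thus $\Lambda$ embeds in $\Zl^X$. It is therefore finitely generated, and so $\Lambda/\ell\Lambda$ is finite.
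\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proof}

We begin with cusp forms of integer weight.

\begin{proposition}\label{key}
Let $w,M\in\Z^+$, and let $g=\sum b(n)q^n\in S_w(\Gamma_0(L),\psi)$ have coefficients in $\Zl$. If $\ell\nmid b(s)$ and $\gcd(d,M)=1$, then $\ell\nmid b(s')$ for some $s'\equiv d^2s\pmod{M}$.
\end{proposition}

\begin{proof}
Since $g$ is a cusp form, we have $s\geq 1$. By Dirichlet's theorem, infinitely many primes are congruent to $d$ modulo $M$ and do not divide $\ell Ls$. By Lemma \ref{finite}, two of them, say $P\neq Q$, satisfy
\[g|T(P)\equiv g|T(Q)\pmod{\ell}.\]
Compare the coefficients of $q^{Ps}$. Since $Q\nmid Ps$, formula \eqref{hecke} gives
\[b(P^2s)+\psi(P)P^{w-1}b(s)\equiv b(PQs)\pmod{\ell}.\]
The term $\psi(P)P^{w-1}b(s)$ is nonzero modulo $\ell$, so at least one of $b(P^2s)$ and $b(PQs)$ is nonzero modulo $\ell$. Both $P^2s$ and $PQs$ are congruent to $d^2s$ modulo $M$.
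\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $M:=24m$. Then $\gcd(d,M)=1$, and \eqref{tcond} says that
\begin{equation}\label{square}
24t+B\equiv d^2(24t_0+B)\pmod{M}.
\end{equation}
For a positive integer $j\equiv 2k+B\pmod{2}$, set
\[g(\tau)=\sum b(n)q^n:=\eta(24M\tau)^jf(24\tau)=\eta(24M\tau)^j\sum a(n)q^{24n+B}.\]
By (i) and (ii), this is a form of level $576MN$ and integer weight $w=k+(B+j)/2$, and its coefficients lie in $\Zl$. Since $\eta(24M\tau)$ vanishes at every cusp, we may fix $j$ so large that $w\geq 1$ and $g$ is a cusp form.

The factor $\eta(24M\tau)^j=q^{Mj}\prod_{n\geq 1}(1-q^{24Mn})^j$ is a series in $q^M$. So for every integer $u$ we have
\[\sum_{s\equiv 24u+B\ (\mathrm{mod}\ M)}b(s)q^s=\eta(24M\tau)^j\sum a(mn+u)q^{Mn+24u+B}.\]
The same factor is invertible in $\Z((q))$, and therefore
\begin{equation}\label{transfer}
\sum a(mn+u)q^n\not\equiv 0\ (\mathrm{mod}\ \ell)\iff \ell\nmid b(s)\text{ for some }s\equiv 24u+B\ (\mathrm{mod}\ M).
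\end{equation}

Since $\ell\nmid a(t_0)$, taking $u=t_0$ in \eqref{transfer} gives an $s\equiv 24t_0+B\pmod{M}$ with $\ell\nmid b(s)$. Proposition \ref{key} and \eqref{square} then give an $s'\equiv 24t+B\pmod{M}$ with $\ell\nmid b(s')$. The theorem follows from \eqref{transfer} with $u=t$.
\end{proof}

\section{Concluding Remarks}\label{conc}

Theorem \ref{mainthm} also holds modulo prime powers: if $\ell^e\nmid a(t_0)$, then $\sum a(mn+t)q^n\not\equiv 0\pmod{\ell^e}$. The proof is the same, since $\Lambda/\ell^e\Lambda$ is finite and the factors $\psi(P)P^{w-1}$ and $\eta(24M\tau)^j$ are invertible modulo $\ell^e$.

Dirichlet's theorem was used only for convenience. Let $D$ be the set of classes in $(\Z/M\Z)^\times$ which contain infinitely many primes. The proof of Proposition \ref{key} works as written when the class of $d$ lies in $D$. Applying it repeatedly gives the proposition when that class is a product of elements of $D$. This is always the case. Indeed, only finitely many primes lie outside the classes in $D$, and by the Chinese remainder theorem $d$ is congruent modulo $M$ to a positive integer divisible by none of them.

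Finally, the incongruences for generalized Frobenius partitions in \cite[Section 4]{GJ} are deduced there from Theorem \ref{mainthm}, so they too no longer depend on the $q$-expansion principle. We have not considered the separate results on mock theta functions in \cite[Section 5]{GJ}, or the theorems of \cite{Radu13, Andersen} which show that certain congruences force $\ell\mid m$.

\end{document}
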